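\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Lb}{\mathbf L}
\newcommand{\cL}{\mathcal L}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title{\bf The Chapman--Jouguet Limit of Majda's Combustion Model: General Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Majda's scalar model of reacting flow as the reaction rate $k$ tends to infinity.
The viscosity $\nu$ is either zero, or positive with $k\nu\to0$.
For bounded measurable initial data satisfying a non-quenching condition, we prove that the
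whole family of solutions converges. The limit does not depend on the shape of the ignition
function, and is given by a Hopf--Lax formula with a constraint on the paths.

All combustion fronts in the limit are strong or Chapman--Jouguet detonations.
No uniform bound on the amplitude or on the variation of the solutions is assumed.
An example shows that the conclusion can fail if $k\nu$ is only bounded.
\end{abstract}

\section{Introduction}\label{sec:1}

The subject of this paper is the model of Majda \cite{Majda} for a reacting gas,
\begin{equation}\label{M}
(u+z)_t+f(u)_x=\nu u_{xx},\qquad z_t=-k\,\vp(u)\,z .
\end{equation}
The variable $u$ plays the role of the temperature, and $z\ge0$ is the chemical energy
stored in the unburnt gas. The constants $k>0$ and $\nu\ge0$ are the reaction rate and the
viscosity. A closely related inviscid model is due to Fickett \cite{Fickett}.
We normalize the ignition temperature to $u=0$ and assume:
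\begin{itemize}
\item[\bf (A1)] {\it The flux $f$ is $\mathcal C^3$, with $f(0)=0$ and $f''\ge c_0>0$.
The ignition function $\vp:\R\to[0,1]$ is Lipschitz and nondecreasing, and $\vp(u)>0$
if and only if $u>0$.}
\end{itemize}
The initial data
\begin{equation}\label{data}
u(0,x)=\bar u(x),\qquad z(0,x)=\bar z(x)
\end{equation}
do not depend on $k,\nu$, and satisfy:
\begin{itemize}
\item[\bf (ID1)] {\it $\bar u,\bar z\in\Lb^\infty(\R)$, with $\bar u\ge m$ and
$0\le\bar z\le q$, for constants $q>0$ and $m\le0$ such that $f'(m)>0$.}
\end{itemize}
The last inequality is the usual requirement that acoustic waves move forward relative to the fuel.

For fixed $k$ and $\nu$ the Cauchy problem is well understood. If $\nu>0$, it has a unique
solution which is bounded on bounded time intervals. As $\nu\to0$, this converges in
$\Lb^p_{loc}$, $p<\infty$, to the unique entropy solution with $\nu=0$. These facts follow from
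Kruzhkov's estimates \cite{Kruzhkov}, because the equations for $u$ and $z$ are coupled only
through a Lipschitz source; see also \cite{Levy}. We always refer to these solutions.

In the Chapman--Jouguet (CJ) theory the reaction is instantaneous \cite{CF}.
Formally letting $k\to\infty$ and $\nu\to0$, one obtains
\begin{equation}\label{CJ}
(u+z)_t+f(u)_x=0,\qquad z_t\le0,\qquad z=0\ \text{ where }\ u>0 .
\end{equation}
A front with speed $\lambda$ between a burnt state $(u^-,0)$ on the left and an unburnt state
$(u^+,z^+)$ on the right satisfies the Rankine--Hugoniot equation
\begin{equation}\label{RH}
\lambda\,(u^--u^+-z^+)=f(u^-)-f(u^+).
\end{equation}
These relations leave the speed of the front undetermined. The classical remedy is to add a postulate.

\begin{definition}
A front with $u^->0\ge u^+$ satisfies {\bf Jouguet's rule} if
\begin{equation}\label{J}
f'(u^+)<\lambda\le f'(u^-).
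\end{equation}
It is a {\bf CJ detonation} if $\lambda=f'(u^-)$, and a {\bf strong detonation} if
$\lambda<f'(u^-)$. A front with $\lambda>f'(u^-)$ is a {\bf weak detonation}.
\end{definition}

The problem of the CJ limit is to decide whether the solutions of \eqref{M}--\eqref{data}
converge, to identify the limit, and to deduce \eqref{J} from the equations.
In informal terms, we prove the following.
\begin{itemize}
\item[(i)] If there is enough fuel to keep detonations from dying out, the solutions converge
as $k\to\infty$ and $k\nu\to0$. The limit is given by an explicit variational formula.
\item[(ii)] In the limit, burnt and unburnt gas are separated by stationary contacts and by
Lipschitz fronts which obey Jouguet's rule.
\end{itemize}
The data can be large, can have unbounded variation, and can contain infinitely many hot spots.

The limit $k\to\infty$ was first computed by Ying and Teng \cite{YT}, for $\nu=0$,
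Riemann data and a step ignition function. Liu and Zhang \cite{LZ} formulated entropy conditions
for the limiting Riemann problem, and Li and Zhang \cite{LiZ} treated a nonconvex flux.
See \cite{TLi} for the large time behavior of Riemann solutions, and \cite{PS} for
local perturbations of the limiting Riemann problem. Traveling waves have a large literature of their own,
for which we refer to \cite{JYZ,LRTZ,Majda}.
The work closest to ours is by Hanouzet, Natalini and Tesei \cite{HNT}. They proved strong
compactness, as $k\to\infty$, of locally uniformly bounded sequences of solutions, and obtained
such bounds for piecewise smooth solutions. To our knowledge, the uniqueness and the
identification of the limit for general data have remained open, even for $\nu=0$.
One obstacle is that the system has no evident comparison principle, while the standard
$\Lb^1$ and BV estimates grow like $e^{Ckt}$. Another is that a front in a nonuniform medium can
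switch repeatedly between the strong and the CJ regime; see \cite{RW} for an asymptotic
study of this effect in gas dynamics.

We work with a primitive of $u+z$, as in Lax's formula \cite{Lax}, and use the
half-relaxed limits of Barles and Perthame \cite{BP}. Variational problems which involve the
running value of the action are familiar from reaction--diffusion fronts \cite{ES,Freidlin}.
Our constraint is of the type found by Mirrahimi, Barles, Perthame and Souganidis \cite{MBPS} for
populations with a survival threshold. Interfaces between two convex fluxes, tangent to the
characteristics on one side, are studied by Amadori, Bressan and Shen \cite{ABS}.
Their uniqueness proof compares two curves through a delay in time and a monotonicity
property. We use a comparison of this kind in Section~\ref{sec:upper}.

Section~\ref{sec:2} describes the admissible fronts and recalls why \eqref{CJ} has many solutions.
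The variational formula is introduced in Section~\ref{sec:3}.
The main theorems are stated in Section~\ref{sec:4} and proved in Section~\ref{sec:5}.
The central tool there is an auxiliary solution, driven by the same heat release as $u$, but
with hot initial data to the right of a given point. The primitive of its difference from $u$
locates the front, gives a barrier against early ignition, and excludes weak detonations.
Section~\ref{sec:6} lists the cases which are not covered.

\section{Admissible fronts and an example of non-uniqueness}\label{sec:2}

From now on we write
\[
\lambda_0=f'(0),\qquad \mu=f'(m)\in\,]0,\lambda_0],\qquad [s]_+=\max\{s,0\}.
\]
The first lemma is the classical tangent construction.

\begin{lemma}\label{l:CJ}
Let $u^+\in[m,0]$, $z^+>0$ and $w=u^++z^+$. There is a unique $u^*>w$ such that the tangent to
the graph of $f$ at $u^*$ passes through $(w,f(u^+))$. A front with $u^->0$, $\lambda>0$ and
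\eqref{RH} satisfies \eqref{J} if and only if $u^-\ge u^*$. Moreover,
\begin{equation}\label{hotCJ}
u^*>0\qquad\Longleftrightarrow\qquad \lambda_0z^+>f(u^+)-\lambda_0u^+ .
\end{equation}
\end{lemma}

\begin{proof}
Let $g(u)=f(u)+f'(u)(w-u)-f(u^+)$. Then $g(u^+)>0$ and $g'(u)=f''(u)(w-u)$.
Hence $g$ has exactly one zero $u^*$ on $[u^+,\infty[\,$, this zero is larger than $w$, and $g$
changes sign there from positive to negative. Evaluating $g(0)$ gives \eqref{hotCJ}.
By \eqref{RH} we have $u^->w$, $\lambda>f'(u^+)$ and
$g(u^-)=(\lambda-f'(u^-))(u^--w)$. This gives the other claim.
\end{proof}

\begin{example}\label{ex:1}
Let $f(u)=u+u^2/2$, and take
\begin{equation}\label{Rdata}
(\bar u,\bar z)=(1,0)\quad\text{for }x<0,\qquad(\bar u,\bar z)=(0,2/3)\quad\text{for }x>0 .
\end{equation}
Here $u^*=2$ and the CJ speed is $3$. For any $p\in[1,2]$, a solution of \eqref{CJ} consists of a
centered rarefaction from $(1,0)$ to $(p,0)$ and a front from $(p,0)$ to $(0,2/3)$, with speed
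$f(p)/(p-2/3)\ge3$. All these solutions are Lipschitz away from the front and the origin.
The front is a weak detonation unless $p=2$.
\end{example}

\section{A variational formula}\label{sec:3}

Let $L(\lambda)=\max_u\{\lambda u-f(u)\}$. This function is strictly convex and superlinear, and
\begin{equation}\label{Lpos}
L(\lambda_0)=0,\qquad L(\lambda)>0\quad\text{for }\lambda\ne\lambda_0 .
\end{equation}
The {\bf hot set} $H$ is the support of the measure $[\bar u]_+dx$. It is closed and has no
isolated points. The connected components $]a,b[$ of $\R\setminus H$ are the {\bf cold intervals}.
Define
\begin{equation}\label{Cdef}
\bar W(x)=\int_0^x(\bar u+\bar z)\,d\xi,\qquad
C(t,x)=\bar W(x)+\min_{y}\Big\{tL\Big(\frac{x-y}t\Big)-\int_y^x\min\{\bar u,0\}\,d\xi\Big\},
\end{equation}
with $C(0,\cdot)=\bar W$. Let $\hat u$ be the entropy solution of $\hat u_t+f(\hat u)_x=0$ with
initial data $\min\{\bar u,0\}$, so that $m\le\hat u\le0$. By Lax's formula, $C$ is Lipschitz and
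\begin{equation}\label{Cder}
C_t=-f(\hat u)\ge0,\qquad C_x=\hat u+\bar z+[\bar u]_+ .
\end{equation}
Over a cold interval, $C$ is thus a primitive of the undisturbed energy $\hat u+\bar z$.

\begin{definition}\label{d:adm}
Let $0\le s_0\le t$. An absolutely continuous, nondecreasing path $\gamma:[s_0,t]\to\R$ is
{\bf admissible} if $\gamma(s_0)\in H$ and
\begin{equation}\label{adm}
A_\gamma(s):=C(s_0,\gamma(s_0))+\int_{s_0}^sL(\dot\gamma)\,dr\ \le\ C(s,\gamma(s))
\qquad\text{for all }s\in[s_0,t].
\end{equation}
The {\bf CJ potential} is
\begin{equation}\label{W}
W(t,x)=\min\Big\{C(t,x),\ \inf\big\{A_\gamma(t)\,;\ \gamma\text{ admissible},\ \gamma(t)=x\big\}\Big\}.
\end{equation}
\end{definition}

\begin{example}\label{ex:2}
In Example~\ref{ex:1} one has $H=\,]-\infty,0]$, $C=\bar W$ and $L(\lambda)=(\lambda-1)^2/2$.
Minimizing over segments gives
\[
W=x-\tfrac32t\quad(x\le2t),\qquad W=tL(x/t)\quad(2t\le x\le3t),\qquad W=\tfrac23x\quad(x\ge3t).
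\]
This is a primitive of $u+z$ for the solution with $p=2$.
\end{example}

\begin{lemma}\label{l:paths}
There are constants $\Lambda,K$ such that the infimum in \eqref{W} can be restricted to paths
with $\dot\gamma\le\Lambda$, and
\begin{equation}\label{back}
W(t-d,x)\le W(t,x)+Kd\qquad\text{for }0<d\le t .
\end{equation}
\end{lemma}

\begin{proof}
Let $|C_t|,|C_x|\le K_0$, and choose $\Lambda>0$ so that $L(\lambda)>K_0(1+\lambda)$ for
$\lambda\ge\Lambda$. Call $C(s,\gamma(s))-A_\gamma(s)$ the margin of a path.
The margin decreases along any segment with slope at least $\Lambda$.

Let $\gamma$ be admissible. By \eqref{adm} and Jensen's inequality,
$\gamma(r)-\gamma(s_0)<\Lambda(r-s_0)$ for all $r>s_0$. Hence
$\tilde\gamma(s)=\max_{s\le r\le t}\{\gamma(r)-\Lambda(r-s)\}$ has the same endpoints as $\gamma$.
It is obtained by replacing some arcs of $\gamma$ with their chords, of slope $\Lambda$, and its
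speed lies in $[0,\Lambda]$. Where $\tilde\gamma=\gamma$, Jensen's inequality gives
$A_{\tilde\gamma}\le A_\gamma$. On each chord the margin decreases and is nonnegative at the
final point. So $\tilde\gamma$ is admissible, and the first claim follows.

If $W(t,x)=C(t,x)$, then \eqref{back} is clear. Otherwise, take any admissible $\gamma$ with
$\gamma(t)=x$ and $\dot\gamma\le\Lambda$. If $t-s_0\le2d$, then
$A_\gamma(t)\ge C(s_0,\gamma(s_0))\ge C(t-d,x)-Kd$.
If $t-s_0>2d$, the line with slope $2\Lambda$ through $(t-d,x)$ meets $\gamma$ at some time in
$[t-2d,t-d]$. Follow $\gamma$ up to that time, and then the line. The new path reaches $(t-d,x)$
with a value $A\le A_\gamma(t)+dL(2\Lambda)$. Either it is admissible, or its final margin is
negative, that is, $C(t-d,x)<A$. In both cases $W(t-d,x)\le A$.
\end{proof}

\section{The limit of the Cauchy problem}\label{sec:4}

Our non-quenching condition is the following.
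\begin{itemize}
\item[\bf (ID2)] {\it If $a\in H$ is not the right endpoint of a cold interval, then
$\bar u+\bar z>0$ a.e.\ on some interval $]a-\eta,a[\,$. If $]a,b[$ is a cold interval with
$a>-\infty$, then}
\begin{equation}\label{NQ}
C(t,a+\lambda_0t)>\bar W(a)\qquad\text{\it whenever }\ a<a+\lambda_0t<b .
\end{equation}
\end{itemize}

\begin{remark}\label{r:NQ}
Each of the following conditions implies (ID2).
\begin{itemize}
\item[(a)] $\bar u+\bar z>0$ a.e. That is, burning the fuel in place would bring the gas above
the ignition temperature. No regularity is required.
\item[(b)] $\bar u\in BV_{loc}$, and $\bar z\ge q_0$ a.e.\ on $\{\bar u\le0\}$, where
$\lambda_0q_0>f(m)-\lambda_0m$.
\end{itemize}
In case (a), $C(t,x)\ge\bar W(x)>\bar W(a)$ for $x>a$. In case (b) we have $q_0>0$, and
$\bar u(a-)\ge0$ at the points $a$ in question. This gives the first part of (ID2). The second
part holds because, over a cold interval,
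\[
C_t+\lambda_0C_x=\lambda_0(\hat u+\bar z)-f(\hat u)\ge\lambda_0(m+q_0)-f(m)>0 .
\]
By \eqref{hotCJ}, the inequality in (b) says exactly that a CJ detonation running into
$(m,q_0)$ leaves the gas above the ignition temperature.
\end{remark}

\begin{theorem}\label{t:1}
Assume {\bf (A1)}, {\bf (ID1)} and {\bf (ID2)}. Then the function $W$ in \eqref{W} is Lipschitz,
and the relations
\begin{equation}\label{uz}
f(u)=-W_t,\qquad u\ge m,\qquad z=W_x-u
\end{equation}
define a pair of bounded functions. As $k\to\infty$ and $k\nu\to0$, with $\nu\ge0$, the solutions
of \eqref{M}--\eqref{data} converge to $(u,z)$ in $\Lb^2_{loc}([0,\infty[\,\times\R)$.
\end{theorem}

\begin{theorem}\label{t:2}
Under the same assumptions, $(u,z)$ solves \eqref{CJ} and has the following structure.
\begin{itemize}
\item[(i)] $z=0$ a.e.\ on $]0,\infty[\,\times H$. Over a cold interval $]-\infty,b[$ one has
$(u,z)=(\hat u,\bar z)$.
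\item[(ii)] For every other cold interval $]a,b[$ there is a nondecreasing Lipschitz function
$\sigma$, with $\sigma(0)=a$, such that over this interval $z=0$ for $x<\sigma(t)$ and
$(u,z)=(\hat u,\bar z)$ for $x>\sigma(t)$.
\item[(iii)] In the interior of the burnt region described in (i)--(ii), $u$ is an entropy
solution of $u_t+f(u)_x=0$.
\item[(iv)] For a.e.\ $t$ with $\sigma(t)<b$, the traces of $u$ on the front satisfy
$u^->0\ge u^+$, together with \eqref{RH} and Jouguet's rule \eqref{J}, where
$\lambda=\dot\sigma(t)$ and $z^+=\bar z(\sigma(t))$.
\end{itemize}
\end{theorem}

Weak detonation profiles can exist when $k\nu$ is large \cite{Majda}, so one expects a
restriction on this product. The next example shows that boundedness is not enough, even for fixed data.

\begin{example}\label{ex:3}
Take $f$ and the data as in Example~\ref{ex:1}, with $\vp(u)=\min\{[u]_+,1\}$ and
$k\nu=\kappa$ fixed. We claim that, if $\kappa$ is large, the solutions $(u,z)$ of \eqref{M} do not converge in
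$\Lb^2_{loc}$ to $(0,2/3)$ on $\{x>3t\}$ as $\nu\to0$. The function $\psi=\nu\log u$ satisfies
\[
\psi_t+4\psi_x-\nu\psi_{xx}=\psi_x^2+(3-u)\psi_x+\kappa z\,\frac{\vp(u)}u
\ \ge\ -\frac{(3-u)^2}4+\kappa z\min\{1,1/u\}.
\]
Integrate against a fixed test function $\chi\ge0$ with unit mass, supported in $\{x>3t>0\}$.
If convergence held, the right side would tend to $2\kappa/3-9/4$.
Now $u\le1+kt$, and $u$ lies above the nonreacting viscous solution. The latter decreases in $x$,
so it lies above the solution of $h_t=\nu h_{xx}$ with data $\bar u$.
Hence, for small $\nu$, $|\psi|$ is bounded on the support of $\chi$ by a constant independent of
$\kappa$. The same is then true of the integral of the left side, a contradiction for large $\kappa$.
\end{example}

\section{Convergence to the Chapman--Jouguet solution}\label{sec:5}

Let $(u_n,z_n)$ be the solutions with parameters $k_n\to\infty$ and $k_n\nu_n\to0$.
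It suffices to show that a subsequence converges to the pair \eqref{uz}.
We can assume $\nu_n>0$. Indeed, if $\nu_n=0$ we replace it with a positive number smaller than
$1/(nk_n)$, and so small that the solution changes by less than $1/n$ in
$\Lb^2([0,n]\times[-n,n])$.

We omit the index from $k$ and $\nu$, and work on an arbitrary strip $[0,T]\times\R$.
The letter $K$ denotes constants independent of $n$. Unless otherwise specified, $o(1)$ denotes a
quantity tending to zero uniformly on the strip.

\subsection{Potentials and first estimates}

Set $M=\|\bar u\|_{\Lb^\infty}+1$ and $r_n=k\vp(u_n)z_n\in[0,kq]$.
Given a point $a\in\R$, let $v_n$ solve
\begin{equation}\label{v}
v_t+f(v)_x=\nu v_{xx}+r_n,\qquad
v(0,x)=\begin{cases}\bar u(x)&\text{if }x<a,\\ M&\text{if }x>a.\end{cases}
\end{equation}
The function $u_n$ solves the same equation, with the same source. Hence
\begin{equation}\label{crude}
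m\le u_n\le v_n\le M+kqt .
\end{equation}
By parabolic regularity, for $t>0$ the derivatives $\partial_t,\partial_{xx}$ of these functions
lie in $\Lb^p_{loc}$ for all $p<\infty$, and their $x$-derivatives are continuous.
We shall use the weak maximum principle in the following form.
\begin{itemize}
\item[\bf (MP)] {\it Let $\theta$ be bounded above on $]s,T]\times\R$, with
$\theta,\theta_t,\theta_x,\theta_{xx}\in\Lb^2_{loc}$, and let $[\theta(t,\cdot)]_+\to0$ in $\Lb^1_{loc}$
as $t\downarrow s$. Assume $\theta_t+B\theta_x-\nu\theta_{xx}\le N\theta$ a.e.\ on
$\{\theta>0\}$, for a bounded function $B$ and a constant $N$. Then $\theta\le0$.}
\end{itemize}
This follows from a weighted $\Lb^2$ estimate for $[\theta]_+$ and Gronwall's lemma.

Define the potentials $W_n$ and $V_n$ by
\begin{align*}
(W_n)_x&=u_n+z_n,&(W_n)_t&=\nu(u_n)_x-f(u_n),&W_n(0,\cdot)&=\bar W,\\
(V_n)_x&=v_n+z_n,&(V_n)_t&=\nu(v_n)_x-f(v_n),&V_n(0,\cdot)&=\bar V,
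\end{align*}
where $\bar V(x)=\bar W(x)+\int_a^{\max\{a,x\}}(M-\bar u)\,d\xi$.
Averaging in $x$ shows that, for fixed $n$, they are continuous on the strip and differ from their
initial values by bounded functions. The source cancels in the equation for
$\Delta_n=V_n-W_n$:
\begin{equation}\label{Delta}
(\Delta_n)_x=v_n-u_n\ge0,\qquad(\Delta_n)_t+f(v_n)-f(u_n)=\nu(\Delta_n)_{xx}.
\end{equation}
By (MP), $\Delta_n\ge0$. The dependence of $v_n,V_n,\Delta_n$ on $a$ is left implicit.

Since $z_n$ is only measurable in $x$, we correct the potentials. Let $\rho_\ell$ be a standard
mollifier supported in $[-\ell,\ell]$, where $\ell=\sqrt{\nu/k}$. Then
\[
k\ell=\nu/\ell=\sqrt{k\nu}\to0 .
\]
With convolutions taken in $x$, set
\[
Z_n=\int_0^xz_n\,d\xi,\quad e_n=Z_n*\rho_\ell-Z_n,\quad \tilde z_n=z_n*\rho_\ell,\quad
P_n=W_n+e_n,\quad Q_n=V_n+e_n .
\]
We have $|e_n|\le q\ell$, $|(e_n)_t|\le kq\ell$ and $\nu|(\tilde z_n)_x|\le K\nu/\ell$. Therefore, in the classical sense for $t>0$,
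\begin{equation}\label{P}
\begin{aligned}
(P_n)_x&=u_n+\tilde z_n,&\qquad(P_n)_t+f(u_n)&=\nu(P_n)_{xx}+o(1),\\
(Q_n)_x&=v_n+\tilde z_n,&\qquad(Q_n)_t+f(v_n)&=\nu(Q_n)_{xx}+o(1).
\end{aligned}
\end{equation}

\begin{lemma}\label{l:basic}
The functions $W_n-mx$, $V_n-mx$ and $\Delta_n$ are nondecreasing in $x$.
For $0\le s\le t\le T$, with $K$ independent of $T$,
\begin{gather}
|W_n-\bar W|+|V_n-\bar V|\le Kt+o(1),\label{init}\\
W_n(t,x)\le W_n(s,x)+K(t-s)+o(1),\qquad\Delta_n(t,x)\le\Delta_n(s,x)+o(1).\label{mono}
\end{gather}
\end{lemma}

\begin{proof}
The first statement follows from \eqref{crude}. By \eqref{P}, $P_n$ solves
$P_t+f(P_x-\tilde z_n)=\nu P_{xx}+o(1)$. The function $\bar W*\rho_\ell$ has a uniformly bounded first
derivative and a second derivative of size $O(1/\ell)$. Hence $\bar W*\rho_\ell\pm K(t+\ell)$ are a
supersolution and a subsolution. The same argument applies to $Q_n$, and \eqref{init} follows.

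Let $\Theta$ be either $\Delta_n$ or $P_n-mx-Kt$, with $K$ large. Since $f'\ge\mu$ on
$[m,\infty[\,$, we have $\Theta_t+\mu\Theta_x\le\nu\Theta_{xx}$. By \eqref{crude},
$0\le\Theta_x\le K'k$ with $K'=K'(T)$. For any $x_0$, the function
\[
\Theta(s,x_0)+K'k\,\frac\nu\mu\,e^{\mu(x-x_0)/\nu}
\]
solves the corresponding linear equation and lies above $\Theta$ at time $s$.
By (MP), $\Theta(t,x_0)\le\Theta(s,x_0)+K'k\nu/\mu$. This proves \eqref{mono}.
\end{proof}

We denote the half-relaxed limits by
\[
W^*(t,x)=\limsup_{n\to\infty,\ (s,y)\to(t,x)}W_n(s,y),\qquad
W_*(t,x)=\liminf_{n\to\infty,\ (s,y)\to(t,x)}W_n(s,y),
\]
and similarly for $V_n$ and $\Delta_n$. They are upper and lower semicontinuous, respectively.
They are taken along a subsequence with two properties. First, $z_n$ converges weakly$^*$ to a function
$z_\infty$, which is nonincreasing in $t$. Second, whenever $a$ is the finite left endpoint of a
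cold interval, $\Delta_n$ converges at all rational points.

By \eqref{init}, the relaxed limits take the given initial values. By \eqref{mono},
$\Delta^*=0$ for $x<a$, for every $a$. The function $\Delta_*$ is nondecreasing in $x$ and
nonincreasing in $t$. Thus
\begin{equation}\label{sigma}
\{\Delta_*=0\}=\{x\le\sigma(t)\}
\end{equation}
for a nondecreasing function $\sigma$ with $\sigma(0)=a$, which is finite by \eqref{init}.
If $a$ is the left endpoint of a cold interval, inserting a rational point gives
\begin{equation}\label{Helly}
\Delta^*(t,x)\le\Delta_*(s,y)\qquad\text{whenever }s<t,\ x<y .
\end{equation}

\subsection{The unburnt region}

For a cold interval $]a,b[\,$, with $\Delta_n$ associated with $a$, define
\[
G_{ab}=\{(t,x)\,;\ t\ge0,\ a<x<b,\ \Delta_*(t,x)>0\}.
\]
If $a=-\infty$, we put $\Delta_n\equiv+\infty$. Let $G$ be the union of these sets. It is
relatively open in $[0,\infty[\,\times\R$, and its section at $t=0$ is $\R\setminus H$.
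If $(t,x)\in G$, then $(s,x)\in G$ for all $s\in[0,t]$.

\begin{lemma}\label{l:cold}
One has $W^*\le C$ everywhere. On $G$ one has $W_*=W^*=C$, and $z_\infty=\bar z$ a.e.
\end{lemma}

\begin{proof}
{\bf 1.} Let $\hat u_n$ solve $u_t+f(u)_x=\nu u_{xx}$ with data $\min\{\bar u,0\}$, so that
$m\le\hat u_n\le u_n$. Define $C_n$ by
\[
(C_n)_x=\hat u_n+(\bar z+[\bar u]_+)*\rho_\ell,\qquad
(C_n)_t=\nu(\hat u_n)_x-f(\hat u_n),\qquad C_n(0,0)=0 .
\]
By the vanishing viscosity theorem for Hamilton--Jacobi equations with Lipschitz data
\cite{Barles}, $C_n=C+o(1)$. Hence $D=C_n-P_n$ satisfies $|D|\le K$, $D(0,\cdot)=o(1)$ and
\begin{equation}\label{D}
D_t-\nu D_{xx}=f(u_n)-f(\hat u_n)+o(1).
\end{equation}
Since $f(u_n)\ge f(\hat u_n)$, (MP) gives $D\ge-o(1)$. Thus $W^*\le C$.

{\bf 2.} Fix a cold interval $]a,b[\,$, and set
\[
\cL=\partial_t+f'(u_n)\partial_x-\nu\partial_{xx},\qquad c=\min\{c_0/4,\ \mu/(2q)\}.
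\]
By \eqref{Delta} and convexity, $\cL\Delta_n\le-\frac{c_0}2(\Delta_n)_x^2$. Therefore
\begin{equation}\label{super}
\cL\,e^{-c\Delta_n/\nu}=\frac c\nu\,e^{-c\Delta_n/\nu}\big(-\cL\Delta_n-c(\Delta_n)_x^2\big)\ge0,
\qquad\cL\,e^{\mu x/\nu}\ge0 .
\end{equation}
On the other hand $\cL u_n=r_n\le Kk[u_n]_+$, and $\bar u\le0$ a.e.\ on $]a,b[\,$. By (MP),
\begin{equation}\label{noign}
u_n\le Me^{Kkt}\Big(e^{-c\Delta_n/\nu}+e^{\mu(x-b)/\nu}\Big).
\end{equation}
A term corresponding to an infinite endpoint is understood to be zero.

{\bf 3.} Fix $\delta>0$ and $b'\in\,]a,b[\,$, and let $N_n=\{t\le T,\ x<b',\ \Delta_n>\delta\}$.
Suppose $(t,x)\in N_n$, $s\le t$ and $|y-x|\le\ell$. By \eqref{crude} and \eqref{mono}, for large $n$,
\[
\Delta_n(s,y)\ge\delta-Kk\ell-o(1)>\delta/2 .
\]
Taking $s=0$ shows that $y\in\,]a,b[\,$. Since $k\nu\to0$, \eqref{noign} gives
$u_n(s,y)\le e^{-c'/\nu}$ with $c'>0$ independent of $n$. Consequently
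$|z_n(t,y)-\bar z(y)|\le Kke^{-c'/\nu}\to0$.
Every compact subset of $G_{ab}$ lies in $N_n$ for suitable $T,\delta,b'$ and all large $n$.
Hence $z_\infty=\bar z$ a.e.\ on $G_{ab}$.

{\bf 4.} By \eqref{D},
\[
\cL D=\big[f(u_n)+f'(u_n)(\hat u_n-u_n)-f(\hat u_n)\big]
+f'(u_n)\,\big((\bar z+[\bar u]_+-z_n)*\rho_\ell\big)+o(1).
\]
The first term is nonpositive. By Step 3, the second tends to zero uniformly on $N_n$.
Choose $\ve_n\to0+$ so that $\cL D\le\ve_n$ on $N_n$ and $D(0,\cdot)\le\ve_n$.
With $K\ge\sup|D|$, the function
\[
\theta=D-\ve_n(1+t)-K\Big(e^{c(\delta-\Delta_n)/\nu}+e^{\mu(x-b')/\nu}\Big)
\]
can be positive only on $N_n$, where $\cL\theta\le0$ by \eqref{super}. Hence $\theta\le0$.
It follows that $C\le W_*$ wherever $\Delta_*>\delta$ and $x<b'$.
Since $\delta$ and $b'$ are arbitrary, the proof is complete.
\end{proof}

\subsection{The burnt region}

Our next goal is to show that $z_\infty=0$ outside $G$. Let $R_{y,n}$ solve
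$u_t+f(u)_x=\nu u_{xx}$ with data $m$ for $x<y$ and $M$ for $x>y$. It is nondecreasing in $x$, and
converges in $\Lb^1_{loc}$ to the centered rarefaction $R_y$. Note that $R_y>0$ for $x>y+\lambda_0t$.

\begin{lemma}\label{l:burn}
Let $a\in\R$, and let $O\subset\{t>0\}$ be an open set on which $\Delta^*=0$.
Then $z_\infty=0$ a.e.\ on each of the following sets:
\begin{itemize}
\item[(i)] $]0,\infty[\,\times\{\bar u>0\}$;
\item[(ii)] $O\cap\{x>a+\lambda_0t\}$;
\item[(iii)] $O\cap\{x>y+\lambda_0t,\ V^*<\bar V(y)\}$, for any $y$ such that
$\bar V\ge\bar V(y)$ on $[y,\infty[\,$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $g$ is bounded and $[g-u_n]_+\to0$ in $\Lb^1_{loc}$ on some open set. Since
\[
\vp(g)z_n\le\vp(u_n)z_n+K[g-u_n]_+,\qquad\int_0^\infty\vp(u_n)z_n\,dt\le q/k,
\]
we obtain $z_\infty=0$ a.e.\ on the part of that set where $g>0$.

For (i), let $g$ be the entropy solution of $g_t+f(g)_x=0$ with data $\bar u$.
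Its viscous approximations lie below $u_n$. As $t\to0$ we have $g(t,\cdot)\to\bar u$ in $\Lb^1_{loc}$.
Thus, for a.e.\ $x$ with $\bar u(x)>0$, the set $\{t\,;\,g(t,x)>0\}$ has positive measure in every
neighborhood of $0$. Since $z_\infty$ is nonincreasing in $t$, (i) follows.

By \eqref{Delta}, $v_n-u_n\to0$ in $\Lb^1_{loc}(O)$. Since $v_n\ge R_{a,n}$, the choice $g=R_a$ proves (ii).

For (iii), let $\cL'=\partial_t+f'(v_n)\partial_x-\nu\partial_{xx}$. By \eqref{P}, for some $\ve_n\to0$ with $\ve_n\ge|e_n|$,
\[
\cL'Q_n+\ve_n\ \ge\ f'(v_n)(v_n+\tilde z_n)-f(v_n)\ \ge\ \frac{c_0}2v_n^2+\frac\mu q\tilde z_n^2
\ \ge\ c\,(Q_n)_x^2 .
\]
Hence
\[
E_n=(M-m)\exp\Big\{\frac c\nu\big(Q_n-\bar V(y)+\ve_n(1+t)\big)\Big\}
\]
satisfies $\cL'E_n\ge0$. Where $R_{y,n}>v_n$, we have
\[
\cL'(R_{y,n}-v_n)=\big(f'(v_n)-f'(R_{y,n})\big)(R_{y,n})_x-r_n\le0 .
\]
At $t=0$ one has $R_{y,n}-v_n\le0$ for $x<y$, and $E_n\ge M-m$ for $x>y$.
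By (MP), $R_{y,n}-v_n\le E_n$. Since $E_n\to0$ locally uniformly on the open set
$\{V^*<\bar V(y)\}$, we can take $g=R_y$.
\end{proof}

\begin{lemma}\label{l:along}
Let $Y^*$ be $W^*$ or $V^*$, and let $\gamma:[s_1,s_2]\to\R$ be Lipschitz and nondecreasing, with
$0\le s_1<s_2$. Set
\[
E(s)=Y^*(s,\gamma(s))-\int_{s_1}^sL(\dot\gamma)\,dr .
\]
\begin{itemize}
\item[(i)] If $z_\infty(t,x)\le\zeta(x)$ a.e.\ near the graph of $\gamma$, with $\zeta$ bounded, then
$E(s_2)\le E(s_1)+\int_{\gamma(s_1)}^{\gamma(s_2)}\zeta\,dx$.
\item[(ii)] Suppose that for every $s<s_2$ with $E(s)\le E(s_1)$, one has $z_\infty=0$ a.e.\ on the
part $x>\gamma(s)$ of a neighborhood of $(s,\gamma(s))$. Then $E\le E(s_1)$ on $[s_1,s_2]$.
\end{itemize}
\end{lemma}

\begin{proof}
Extend $\gamma$ as a constant beyond $s_2$. Let $\chi\ge0$ be smooth, with unit mass and support in
$]\eta,2\eta[\,$, where $\eta>0$ is small. Set $I_n(s)=\int Y_n(s,\gamma(s)+\xi)\chi(\xi)\,d\xi$.
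The inequality $\dot\gamma u-f(u)\le L(\dot\gamma)$ gives
\[
\dot I_n(s)\le L(\dot\gamma)+\dot\gamma\int z_n(s,\gamma(s)+\xi)\chi(\xi)\,d\xi+Kk\nu/\eta .
\]
Here the viscous term was integrated by parts and estimated by \eqref{crude}.
Along a subsequence, choose $(t_n,x_n)\to(s_2,\gamma(s_2))$ with
$Y_n(t_n,x_n)\to Y^*(s_2,\gamma(s_2))$. Monotonicity in $x$ gives
$Y_n(t_n,x_n)\le I_n(t_n)+3|m|\eta$ for large $n$. Integrating over $[s_1,t_n]$ and letting $n\to\infty$, we find
\[
E(s_2)\le\sup_{0\le\xi\le2\eta}Y^*(s_1,\gamma(s_1)+\xi)+\int_{\gamma(s_1)}^{\gamma(s_2)}\zeta\,dx+K\eta .
\]
Letting $\eta\to0$ proves (i).

For (ii), let $\bar s$ be the supremum of the times $s$ such that $E\le E(s_1)$ on $[s_1,s]$.
Applying (i) with $\zeta=q$ on short intervals ending at $\bar s$ gives $E(\bar s)\le E(s_1)$.
If $\bar s<s_2$, apply (i) on short intervals starting at $\bar s$, with $\zeta=q$ for
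$x<\gamma(\bar s)$ and $\zeta=0$ otherwise. This contradicts the definition of $\bar s$.
\end{proof}

The next lemma is the only place where (ID2) enters the proof of Theorem~\ref{t:1}.

\begin{lemma}\label{l:burnt}
One has $G_{ab}\subset\{x\ge a+\lambda_0t\}$ for every cold interval, and $z_\infty=0$ a.e.\ outside $G$.
\end{lemma}

\begin{proof}
{\bf 1.} Let $a\in H$ not be the right endpoint of a cold interval. If $a$ is the left endpoint of a
cold interval, call this interval $]a,b[\,$. Otherwise set $b=a$. By (ID2), $\bar V$ is strictly increasing on some
half-line $[a-\eta,\infty[\,$. Arbitrarily close to $a$, there are Lebesgue points
$y_0\in\,]a-\eta,a[$ of $\bar u$ with $p=\bar u(y_0)>0$. Fix one, and consider the ray
$\gamma(t)=y_0+\lambda_0t$.

Apply Lemma~\ref{l:along}(i) to the segment with slope $f'(p)$ joining the axis $t=0$ to
$(t_1,\gamma(t_1))$. By Lemma~\ref{l:burn}(i), we can take $\zeta=q$ on $\{\bar u\le0\}$ and
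$\zeta=0$ elsewhere. The set $\{\bar u\le0\}$ has density zero at $y_0$, and $\bar V'\ge\bar u$. Hence, as $t_1\to0$,
\begin{align*}
V^*(t_1,\gamma(t_1))&\le\bar V(y_0)-p\,(f'(p)-\lambda_0)\,t_1+L(f'(p))\,t_1+o(t_1)\\
&=\bar V(y_0)-(f(p)-\lambda_0p)\,t_1+o(t_1).
\end{align*}
Since $f(p)>\lambda_0p$, for every small $t_1>0$ there is $y\in\,]a-\eta,y_0[$ such that
$V^*(t_1,\gamma(t_1))<\bar V(y)$.

{\bf 2.} Let $(t,x)$ be a point of the ray with $t>0$, $x<b$ and $V^*(t,x)<\bar V(y)$.
We claim that $\Delta^*=0$ near this point. This is clear if $x<a$.
If $a\le x<b$, then $t>(x-a)/\lambda_0$. From \eqref{NQ} and $C_t\ge0$ we get
\[
W^*(t,x)\le V^*(t,x)<\bar V(a)=\bar W(a)\le C(t,x).
\]
The set $\{W^*<C\}$ is open and does not meet $G$, by Lemma~\ref{l:cold}.
So $\Delta_*=0$ near $(t,x)$, and the claim follows from \eqref{Helly}.
By Lemma~\ref{l:burn}(iii), $z_\infty=0$ a.e.\ near $(t,x)$.

{\bf 3.} Since $L(\lambda_0)=0$, Step 2 and Lemma~\ref{l:along}(ii) show that
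$V^*(t,\gamma(t))<\bar V(y)$ for all $t\ge t_1$ with $\gamma(t)<b$. As $t_1$ is arbitrarily small,
the part of the ray with $t>0$, $x<b$ does not meet $G_{ab}$, and $z_\infty$ vanishes near it.
By monotonicity in time, $G_{ab}\subset\{x>y_0+\lambda_0t\}$ and
\begin{equation}\label{behind}
z_\infty=0\qquad\text{a.e. on }\ \{y_0<x<\min\{b,\,y_0+\lambda_0t\}\}.
\end{equation}

If $b>a$, let $y_0\uparrow a$. This gives the inclusion in the lemma, and $z_\infty=0$ for
$a<x<\min\{b,a+\lambda_0t\}$. By \eqref{sigma} and \eqref{Helly}, $\Delta^*$ vanishes in the interior of
$\{x\le\sigma(t)\}$, a set whose boundary has measure zero. Lemma~\ref{l:burn}(ii) thus gives
$z_\infty=0$ for $a+\lambda_0t<x<\sigma(t)$. This proves the lemma over the cold intervals.

{\bf 4.} Fix $t_0>0$. By \eqref{behind}, each point $a$ as in Step 1 is the right endpoint of an
open interval $J$ such that $z_\infty=0$ a.e.\ on $]t_0,\infty[\,\times J$. If $a$ does not belong to the union
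of these intervals, it is the right endpoint of a component of this union. Hence the union
contains all but countably many points of $H$, and $z_\infty=0$ a.e.\ on $]t_0,\infty[\,\times H$.
\end{proof}

\subsection{The upper bound}\label{sec:upper}

An admissible path may run along a front, where we have no information on the fuel.
We therefore slow it down briefly. This lowers its action, and the resulting delay is harmless because $C_t\ge0$.

\begin{lemma}\label{l:upper}
$W^*\le W$.
\end{lemma}

\begin{proof}
Let $\gamma:[s_0,t]\to\R$ be a Lipschitz admissible path from $h\in H$ to $x$.
By Lemma~\ref{l:burnt}, the sector
\[
S=\{(s,y)\,;\ h<y<h+\lambda_0s\}
\]
does not meet $G$. Hence $z_\infty=0$ a.e.\ on $S$, and also on the open set $\{W^*<C\}$.

{\bf 1.} We construct a path $\tilde\gamma:[s_0,t+d]\to\R$ from $h$ to $x$, with $d\ge0$
arbitrarily small and $A_{\tilde\gamma}(t+d)\le A_\gamma(t)$, and a number $\delta>0$, such that for each $s$
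\begin{equation}\label{alt}
\text{either}\quad\tilde\gamma(s)\le h+\lambda_0s\qquad\text{or}\quad
A_{\tilde\gamma}(s)\le C(s,\tilde\gamma(s))-\delta .
\end{equation}
If $\gamma(s)\le h+\lambda_0s$ for all $s$, take $\tilde\gamma=\gamma$. Otherwise, let
$s_1=\inf\{s\,;\,\gamma(s)>h+\lambda_0s\}$, so that $\gamma(s_1)=h+\lambda_0s_1$.
Choose $s_2>s_1$ close to $s_1$ with $\gamma(s_2)=h+\lambda_0(s_2+d)$, where $d>0$ is small. Define
\[
\tilde\gamma(s)=\begin{cases}\gamma(s)&\text{if }s\le s_1,\\
h+\lambda_0s&\text{if }s_1\le s\le s_2+d,\\
\gamma(s-d)&\text{if }s\ge s_2+d,\end{cases}
\qquad\qquad\delta=\int_{s_1}^{s_2}L(\dot\gamma)\,dr .
\]
By \eqref{Lpos}, $\delta>0$ and the middle segment has zero action. For $s\ge s_2+d$, since $C_t\ge0$,
\[
A_{\tilde\gamma}(s)=A_\gamma(s-d)-\delta\le C(s-d,\tilde\gamma(s))-\delta\le C(s,\tilde\gamma(s))-\delta .
\]

{\bf 2.} Let $0<\tau<\delta/K_0$, where $K_0$ is as in Lemma~\ref{l:paths}. We apply
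Lemma~\ref{l:along}(ii) to the delayed curve $s\mapsto(s+\tau,\tilde\gamma(s))$.
At its initial point, $W^*\le C(s_0+\tau,h)\le C(s_0,h)+K_0\tau$. To check the hypothesis, suppose that
\begin{equation}\label{boot}
W^*(s+\tau,\tilde\gamma(s))\le A_{\tilde\gamma}(s)+K_0\tau .
\end{equation}
In the first case of \eqref{alt}, the part $y>\tilde\gamma(s)$ of a neighborhood of this point lies in $S$.
In the second case, the point lies in $\{W^*<C\}$. So the hypothesis holds, and \eqref{boot} is
true for all $s$. In particular, $W^*(t+d+\tau,x)\le A_\gamma(t)+K_0\tau$.

{\bf 3.} Let $t'>t$. Use \eqref{mono}, let $\tau,d\to0$, and take the infimum over $\gamma$.
Together with $W^*\le C$ and Lemma~\ref{l:paths}, this gives
\[
W^*(t',x)\le W(t,x)+K(t'-t)\le W(t',x)+2K(t'-t).
\]
Letting $t\uparrow t'$ proves the lemma for positive times. At time zero both sides equal $\bar W$.
\end{proof}

\subsection{The lower bound}

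We now construct admissible paths backward in time. The next lemma shows that a backward step from
$\{\Delta_*=0\}$ can be taken without leaving this set. This is the property that a weak detonation would violate.

\begin{lemma}\label{l:step}
The function $W_*$ is a viscosity supersolution of $\Phi_t+f(\Phi_x)=0$.
Let $X$ be either $[0,\infty[\,\times\R$, or the set $\{\Delta_*=0\}$ associated with the finite
left endpoint of a cold interval. If $(t,x)\in X$ and $0\le s<t$, there is $y\le x$ such that
$(s,y)\in X$ and
\begin{equation}\label{step}
W_*(s,y)+(t-s)L\Big(\frac{x-y}{t-s}\Big)\le W_*(t,x).
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta=0$ or $\beta\ge1$. Set $\Phi_n=P_n+\beta\Delta_n$ and $p_n=u_n+\beta(v_n-u_n)\ge m$.
Since $f$ is convex, and increasing on $[m,\infty[\,$,
\[
f(u_n)+\beta\big(f(v_n)-f(u_n)\big)\le f(p_n)\le f(p_n+\tilde z_n)=f\big((\Phi_n)_x\big).
\]
By \eqref{Delta} and \eqref{P}, this implies
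\[
(\Phi_n)_t+f\big((\Phi_n)_x\big)\ge\nu(\Phi_n)_{xx}-o(1).
\]
The lower relaxed limit $\Phi_*$ is therefore a viscosity supersolution of $\Phi_t+f(\Phi_x)=0$
\cite{Barles,BP}. By \eqref{init}, on each strip it differs from a Lipschitz function by a bounded one.
The comparison principle, applied to Lipschitz solutions whose data increase to $\Phi_*(s,\cdot)$,
and the Hopf--Lax formula give
\begin{equation}\label{HL}
\Phi_*(t,x)\ge\min_y\Big\{\Phi_*(s,y)+(t-s)L\Big(\frac{x-y}{t-s}\Big)\Big\}.
\end{equation}
For $\beta=0$, this is \eqref{step} with the first choice of $X$.

Now let $\Delta_*(t,x)=0$. By \eqref{Helly}, $\Delta^*(t+\eta,x-\eta)=0$ for $\eta>0$. Hence, by Lemma~\ref{l:basic},
\[
\Phi_*(t+\eta,x-\eta)=W_*(t+\eta,x-\eta)\le W_*(t,x)+K\eta .
\]
Lower semicontinuity yields $\Phi_*(t,x)\le W_*(t,x)$. Since $\Phi_*\ge W_*+\beta\Delta_*$,
for each $\beta\ge1$ the inequality \eqref{HL} provides a point $y_\beta$ with
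\[
W_*(s,y_\beta)+\beta\Delta_*(s,y_\beta)+(t-s)L\Big(\frac{x-y_\beta}{t-s}\Big)\le W_*(t,x).
\]
These points remain bounded, because $L$ is superlinear and $W_*$ grows at most linearly.
Any limit point $y$ as $\beta\to\infty$ satisfies $\Delta_*(s,y)=0$ and \eqref{step}.

Finally, $L'(\lambda)<m$ for $\lambda\le0$, so the left side of \eqref{step} is increasing in $y$
for $y\ge x$. If $y>x$, we can thus replace $y$ with $x$, and we remain in $X$.
\end{proof}

\begin{lemma}\label{l:lower}
$W\le W_*$.
\end{lemma}

\begin{proof}
We use Tonelli's theorem: paths with bounded action and a fixed endpoint are precompact for uniform
convergence, and the action is lower semicontinuous. In both applications below the action is bounded,
because $L$ is superlinear and $W_*$ grows at most linearly.

{\bf 1.} Let $X$ be as in Lemma~\ref{l:step}, and let $(s,y)\in X$ with $s>0$.
Divide $[0,s]$ into equal steps and apply \eqref{step} repeatedly, starting from $(s,y)$.
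This gives a nondecreasing polygonal path with vertices in $X$. Between any two vertices, its action is at most
the increment of $W_*$. Let the step tend to zero. Since $X$ is closed, $W_*$ is lower
semicontinuous and $W_*\le C$, we obtain a nondecreasing path $\gamma$ with graph in $X$ and $\gamma(s)=y$, such that
\begin{equation}\label{calib}
W_*(s',\gamma(s'))+\int_{s'}^rL(\dot\gamma)\le C(r,\gamma(r)),\qquad
W_*(s',\gamma(s'))+\int_{s'}^sL(\dot\gamma)\le W_*(s,y)
\end{equation}
for all $0\le s'\le r\le s$.

{\bf 2.} On $G$ we have $W_*=C\ge W$. Fix $(t,x)\notin G$. Consider all absolutely continuous nondecreasing paths
$\gamma:[s,t]\to\R$, with $0\le s\le t$, $\gamma(t)=x$ and $(s,\gamma(s))\notin G$, such that
\begin{equation}\label{family}
W_*(s,\gamma(s))+\int_s^rL(\dot\gamma)\le C(r,\gamma(r))\ \ \text{for }r\in[s,t],\qquad
W_*(s,\gamma(s))+\int_s^tL(\dot\gamma)\le W_*(t,x).
\end{equation}
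The trivial path with $s=t$ is one of them. By Tonelli's theorem, there is one for which $s$ is minimal.
Put $y=\gamma(s)$. We claim that
\begin{equation}\label{start}
y\in H,\qquad W_*(s,y)=C(s,y).
\end{equation}
Then \eqref{family} says that $\gamma$ is admissible and $A_\gamma(t)\le W_*(t,x)$, which proves the lemma.

{\bf 3.} If $s=0$, \eqref{start} is clear. Let $s>0$. By Lemma~\ref{l:burnt}, at times larger than
$s/2$ the sets $G_{ab}$ are at mutual distance at least $\lambda_0s/2$.
Hence a small neighborhood of $(s,y)$ meets at most one of them, and three cases can occur.

CASE 1: $(s,y)$ is not in the closure of $G$. Apply Step 1 with $X=[0,\infty[\,\times\R$.

CASE 2: $(s,y)$ is in the closure of $G_{ab}$, and $\Delta_*(s,y)=0$. Apply Step 1 with $X=\{\Delta_*=0\}$.

In both cases the path from Step 1 stays outside $G$ on some interval $[s',s]$ with $s'<s$.
By \eqref{calib}, attaching this arc to $\gamma$ preserves \eqref{family}. This contradicts the minimality of $s$.

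CASE 3: $(s,y)$ is in the closure of $G_{ab}$, and $\Delta_*(s,y)>0$. Then $y=b\in H$, and
$(s,b-\eta)\in G$ for small $\eta>0$. Therefore
$W_*(s,b)\ge W_*(s,b-\eta)+m\eta=C(s,b-\eta)+m\eta$. Letting $\eta\to0$ gives \eqref{start}.
\end{proof}

\subsection{Strong convergence and Jouguet's rule}

\begin{proof}[Proof of Theorem~\ref{t:1}]
By Lemmas~\ref{l:upper} and \ref{l:lower}, $W^*=W_*=W$. Hence $W_n\to W$ locally uniformly.
By \eqref{back} and \eqref{mono}, $W$ is uniformly Lipschitz in $t$.
For every smooth $\chi\ge0$ with compact support in $[0,\infty[\,\times\R$, an integration by parts and \eqref{crude} give
\begin{equation}\label{flux}
\iint\chi f(u_n)\,dx\,dt\ \to\ -\iint\chi W_t\,dx\,dt .
\end{equation}
Since $f(u)\ge\lambda_0u+c_0u^2/2$, a subsequence of $u_n$ converges weakly in $\Lb^2_{loc}$ to some
$u_\infty\ge m$. By convexity $f(u_\infty)\le-W_t$, so $u_\infty$ is bounded.
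Thus $W_x=u_\infty+z_\infty$ is bounded, and $W$ is Lipschitz.

On $G$, Lemma~\ref{l:cold} and \eqref{Cder} give $u_\infty=\hat u$ and $-W_t=f(u_\infty)$.
Outside $G$ we have $z_\infty=0$. The supersolution property in Lemma~\ref{l:step} then gives
$-W_t\le f(W_x)=f(u_\infty)$ a.e. Hence $f(u_\infty)=-W_t$ a.e., and $(u_\infty,z_\infty)$ is the pair
$(u,z)$ in \eqref{uz}. By \eqref{flux},
\[
\frac{c_0}2\iint\chi\,|u_n-u|^2\,dx\,dt\le\iint\chi\,\big[f(u_n)-f(u)-f'(u)(u_n-u)\big]\,dx\,dt\ \to\ 0 .
\]
Finally, $0\le z_n\le\bar z$, and at a.e.\ point the weak limit equals one of these two bounds.
So $z_n$ converges strongly as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2}]
The conservation law in \eqref{CJ} follows from \eqref{uz}. The other conditions in \eqref{CJ}, and the
statements (i)--(ii), follow from Lemmas~\ref{l:cold} and \ref{l:burnt}, with $\sigma$ as in
\eqref{sigma}, once we check that $\sigma$ is Lipschitz.
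Apply Lemma~\ref{l:step} at $(t,\sigma(t))$ with $s=t-d$. We get $y_d\le\sigma(t-d)$ such that
\begin{equation}\label{last}
d\,L(\lambda_d)\le W(t,\sigma(t))-W(t-d,y_d),\qquad\lambda_d=\frac{\sigma(t)-y_d}d\,.
\end{equation}
Since $W$ is Lipschitz and $L$ is superlinear, $\lambda_d\le K$. Hence $\sigma(t)-\sigma(t-d)\le Kd$.

In the interior of the complement of $G$, the function $W$ is a viscosity supersolution and an a.e.\
solution of $W_t+f(W_x)=0$. As $f$ is convex, it is a viscosity solution, and $u=W_x$ is an entropy solution.
This proves (iii).

For (iv), consider times $t>0$ with $\sigma(t)<b$. By continuity, $W=C$ on the front.
By \eqref{NQ}, the ray $x=a+\lambda_0t$ is admissible, and $W\le\bar W(a)<C$ along it.
Together with Lemma~\ref{l:burnt}, this gives $\sigma(t)>a+\lambda_0t$.
A bounded entropy solution with flux $f\in\mathcal C^3$, $f''>0$, has a strong $\Lb^1_{loc}$ trace on a
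Lipschitz graph bounding its domain \cite{Vasseur}. Thus the traces $u^\pm(t)$ exist, and $u^+\le0$.
The proof of Lemma~\ref{l:burn}(ii) shows that $u\ge R_a$ for $x<\sigma(t)$, so $u^->0$.

Differentiate $W$ along the curves $x=\sigma(t)\mp\xi$, and let $\xi\to0+$ in the integrated identities.
For a.e.\ $t$ we obtain
\begin{equation}\label{onfront}
\frac d{dt}W(t,\sigma(t))=\dot\sigma u^--f(u^-)=\dot\sigma\,(u^++\bar z(\sigma))-f(u^+),
\end{equation}
where $\dot\sigma\bar z(\sigma)=0$ if $\dot\sigma=0$. This is \eqref{RH}. Since $f(u^-)>f(u^+)$ and $\dot\sigma\ge0$, it follows that
\[
\dot\sigma\ge\frac{f(u^-)-f(u^+)}{u^--u^+}>f'(u^+).
\]

It remains to prove $\dot\sigma\le f'(u^-)$. By the trace property and the continuity of
translations in $\Lb^1$, there is a sequence $d\to0$ along which, for a.e.\ $t$,
\[
\frac1d\int_0^{Kd}\big|u(t-d,\sigma(t-d)-\xi)-u^-(t)\big|\,d\xi\ \to\ 0 .
\]
Fix such a time, at which \eqref{onfront} also holds. Along a subsequence $\lambda_d\to\lambda$, and
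$\lambda\ge\dot\sigma(t)$ because $y_d\le\sigma(t-d)$. Split the increment of $W$ in \eqref{last} at the point
$(t-d,\sigma(t-d))$, divide by $d$, and pass to the limit:
\[
L(\lambda)\le\big[\dot\sigma u^--f(u^-)\big]+(\lambda-\dot\sigma)u^-=\lambda u^--f(u^-).
\]
By the definition of $L$, this forces $\lambda=f'(u^-)$. Hence $\dot\sigma\le f'(u^-)$.
\end{proof}

\section{Concluding remarks}\label{sec:6}

The proof makes no use of traveling wave profiles or of their stability, and needs no uniform bound
on the amplitude in the reaction zone. Whatever happens in that zone, all ignition functions
satisfying (A1) lead to the same limit \eqref{W}.

Three situations are not covered. The first is that of a discontinuous ignition function, since the
Lipschitz continuity of $\vp$ is used in \eqref{noign}. The second is quenching. If (ID2) fails,
a detonation may decay into a nonreacting shock, and a later front may then run into gas which is no
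longer described by $C$. The third is the regime $k\nu\to\kappa>0$. Example~\ref{ex:3} shows that
Theorem~\ref{t:1} fails for large $\kappa$. We do not know whether it remains true for all
sufficiently small $\kappa$.

\end{document}
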